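\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{\bf The $A$-stable generalized Pad\'e approximations\\ to the exponential function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}\noindent
The $A$-stable quadratic Pad\'e approximations to $e^z$ are determined up to finitely many exceptions: they form $26$ one-parameter families. When any number of steps is allowed and none is skipped, all but finitely many $A$-stable approximations still lie in finitely many such families and have at most seven steps. The number seven is sharp.
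\end{abstract}
\bigskip
\hrule

\section{Introduction}

Ehle \cite{Ehle} showed that the Pad\'e approximations to $e^z$ on the diagonal and the first two subdiagonals are $A$-stable, and Wanner, Hairer and N\o rsett \cite{WHN} proved that no others are. In 1992 Butcher and Chipman \cite{BC} took up the corresponding problem for multistep methods. Given non-negative integers $n_0,\dots,n_r$, the \emph{generalized Pad\'e approximation} $[n_0,\dots,n_r]$ is the non-zero polynomial, unique up to a factor,
\begin{equation}
\Phi(w,z)=\sum_{j=0}^r P_j(z)\,w^{r-j},\qquad \deg P_j\le n_j,
\end{equation}
for which
\begin{equation}
\Phi(e^z,z)=O(z^{p+1}),\qquad p=\sum_{j=0}^r(n_j+1)-2 .
\end{equation}
It is the stability polynomial of the $r$-step method of highest order that uses $n_j$ derivatives at the $j$-th point back. It is called \emph{$A$-stable} if, whenever $\Re z\le0$, one has $P_0(z)\ne0$ and the roots $w$ of $\Phi(w,z)$ satisfy $|w|\le1$, those of modulus one being simple. The problem is to find the indices for which this holds.

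One general restriction is known, and we shall use it. Every $A$-stable approximation satisfies
\begin{equation}
\delta:=2n_0-p\in\{0,1,2\}. \label{BC}
\end{equation}
The bound $\delta\geq 0$ is the Daniel--Moore barrier, proved in \cite{WHN}. The bound $\delta\le2$ is the Butcher--Chipman conjecture, proved by Butcher \cite{Butcher}. Both remain true if some of $P_1,\dots,P_{r-1}$ are required to vanish, which is denoted by $n_j=-1$.

Much less is known in the converse direction. Butcher and Chipman presented evidence that \eqref{BC} is sufficient in the quadratic case $r=2$, and found that it is not when $r=3$. It later emerged that $[7,0,4]$, which has $\delta=2$, is not $A$-stable either; as far as we recall this example is due to Butcher. We know of no earlier classification for any $r\ge2$. Necessary conditions drawn from a neighbourhood of $z=0$ go back to Jeltsch \cite{Jeltsch}. The asymptotics of the $P_j$ have also been studied extensively, mostly for equal degrees \cite{Borwein,Wielonsky,Stahl}. The difficulty particular to $A$-stability is that it depends on the sign of $|w|-1$, which is exponentially small on a long stretch of the imaginary axis.

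We here solve the quadratic problem up to a finite set. With finitely many exceptions, $[n_0,n_1,n_2]$ is $A$-stable if and only if it has one of the forms
\begin{equation}
\begin{array}{lll}
\delta=0:\quad & [n+l+1,\,n,\,l],\quad 0\le l\le 11,\qquad & [n+1,0,n],\quad [n+2,1,n],\\[2pt]
\delta=1: & [n+l+2,\,n,\,l],\quad 0\le l\le 7, & [n+2,0,n],\\[2pt]
\delta=2: & [n+l+3,\,n,\,l],\quad 0\le l\le 2. &
\end{array}\label{list}
\end{equation}
Sufficiency of \eqref{BC} thus fails for almost all indices, for each of the three values of $\delta$. This is a case of a result that is uniform in $r$: all but finitely many $A$-stable approximations lie on finitely many rays, singled out by explicit inequalities. A sharp barrier at seven steps follows. So does an absolute bound for the number of $A$-stable approximations of order $p$, although the number of solutions of \eqref{BC} grows like $2^{p/2}$. We do not list the finite exceptional set.

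Section \ref{s:rays} describes the rays and states the results. Section \ref{s:tests} reduces $A$-stability to the imaginary axis. In Section \ref{s:red} a bound on the rotation of the remainder confines the stable indices to rays, and in Section \ref{s:along} each ray is examined. Some remaining questions are gathered in Section \ref{s:concl}. Three appendices deal with two degenerate rays, with numerical inequalities and with indices $n_j=-1$.

\section{Admissible rays}\label{s:rays}

From now on $r\ge2$, \eqref{BC} is assumed, and
\begin{equation}
m_j=n_j+1,\qquad N=\sum_{j\ge1}m_j,\qquad M=m_0+N=p+2 .
\end{equation}
Then $\delta=m_0-N$.

\begin{defi}
A ray is the family obtained by fixing $r$, $\delta$, an index $k\in\{1,2\}$ and the numbers $m_j$ with $j\ne0,k$, while $m=m_k$ varies.
\end{defi}
Put $\mu=0$ if $k=1$ and $\mu=m_1$ if $k=2$. We attach to the ray the numbers
\begin{gather}
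\nu=\mu+\sum_{j>k}m_j,\qquad a=\nu+\delta,\qquad b_j=\frac{2j}{k}-1,\qquad t_j=\frac{2b_j}{1+b_j^2},\label{par}\\
\beta=\sum_{j>k}m_jb_j-a,\qquad \gamma=a-\sum_{j>k}\frac{m_j}{b_j}.
\end{gather}
Thus $m_0=m+a$ and $\gamma>0$. For $j>k$ we have $b_j\ge2$ and $t_j\le 4/5$. We also need the functions
\begin{align}
\Psi(\tau)&=a\arctan\tau-\sum_{j>k}m_j\arctan(t_j\tau),\\
\Theta(v)&=a\arctan v-\sum_{j>k}m_j\arctan(v/b_j).
\end{align}
Both are positive on $(0,\infty)$, and $\Theta$ increases on $[0,1]$. The addition formula for the arctangent gives
\begin{equation}
\Psi(\tau)=\Theta(1/v)-\Theta(v),\qquad \tau=\tfrac12(v^{-1}-v). \label{PsiTheta}
\end{equation}

Let $v_*$ be the zero of the function
\begin{equation}
\frac{2}{1+v^2}-\log(1+v^{-2}),\qquad 0<v\le 1. \label{vstar}
\end{equation}
This function increases from $-\infty$ and is positive at $1/\sqrt3$, so that $v_*<1/\sqrt3$. Finally let $D(Y)=\int_0^Ye^{t^2-Y^2}dt$ be Dawson's integral. It satisfies $D'=1-2YD$ and $D\asymp Y/(1+Y^2)$. The quotient $YD'/D$ is less than $1$ for $Y>0$, because $D/Y$ decreases, and it tends to $-1$ at infinity. Set
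\begin{equation}
d_0=1,\qquad d_1=\sup_{Y>0}2YD(Y),\qquad d_2=\sup_{Y>0}\Big(-\frac{YD'(Y)}{D(Y)}\Big).
\end{equation}

\begin{defi}
A ray is admissible if
\begin{enumerate}
\item[(i)] $\Psi(\tau)\le\pi$ for all $\tau>0$;
\item[(ii)] $\Theta(v_*)\le\pi$, in case $k=2$;
\item[(iii)] $d_\mu\beta\le\gamma$, in case $\delta+\mu=2$.
\end{enumerate}
It is strictly admissible if these inequalities are strict.
\end{defi}
Since $\Psi(\infty)=(\delta+\mu)\pi/2$, condition (i) implies $\delta+\mu\le2$. Since $\Psi(1)\ge\nu\arctan\frac19$, it also implies $\nu\le28$. As $r\le\nu+1$, there are only finitely many admissible rays.

The two main results are as follows.

\begin{prop}\label{p:along}
On a ray that is not admissible, only finitely many members are $A$-stable. On a strictly admissible ray, and also on the ray $[n+5,n,2]$, all but finitely many members are $A$-stable.
\end{prop}

\begin{prop}\label{p:all}
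Among the approximations $[n_0,\dots,n_r]$, with all $r\ge2$ taken together, only finitely many are $A$-stable without lying on an admissible ray.
\end{prop}

They are proved in Sections \ref{s:tests}--\ref{s:along}. The evaluation of (i)--(iii) in Appendix \ref{a:num} then gives:

\begin{prop}\label{p:quad}
With finitely many exceptions, $[n_0,n_1,n_2]$ is $A$-stable if and only if it lies on one of the $26$ rays \eqref{list}.
\end{prop}

\begin{prop}\label{p:seven}
There are in all only finitely many $A$-stable approximations with $r\ge8$. For each $2\le r\le7$, the $r$-step approximation $[n+r-1,0,n,0,\dots,0]$ is $A$-stable for all large $n$.
\end{prop}

\section{Stability on the imaginary axis}\label{s:tests}

We normalize $\Phi$ by Hermite's formula \cite{Hermite},
\begin{equation}
f_j(z):=P_j(z)e^{-jz}=\Res_{t=-j}\frac{e^{zt}}{Q(t)},\qquad Q(t)=\prod_{j=0}^r(t+j)^{m_j}. \label{Herm}
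\end{equation}
The remainder $R=\sum_jf_j$ is an integral over a large circle, so that $R\sim z^{M-1}/(M-1)!$ at the origin. If $w_1,\dots,w_r$ are the roots of $\Phi$, then
\begin{equation}
\phi(x,z):=\sum_{j=0}^rf_j(z)x^j=P_0(z)\prod_{l=1}^r(1-xw_le^{-z}),\qquad \phi(1,z)=R(z). \label{phi}
\end{equation}
Write $\prod_{j\ge1}(1-t/j)^{-m_j}=\sum_l h_lt^l$. The $h_l$ are positive, and \eqref{Herm} gives
\begin{equation}
|P_0(0)|=h_{n_0}\prod_{j\ge1}j^{-m_j},\qquad
\frac{P_0(z)}{P_0(0)}=\sum_{l=0}^{n_0}\frac{h_{n_0-l}}{h_{n_0}}\frac{(-z)^l}{l!}. \label{P0}
\end{equation}

If $\Phi$ is $A$-stable and $z$ is imaginary, every zero $x_l$ of $\phi$ has $|x_l|\ge1$. For $|x|=1$ we then have $\Re\,[x/(x-x_l)]\le\frac12$, and therefore
\begin{equation}
\Re\big(x\,\partial_x\phi\;\overline{\phi}\,\big)\le\frac r2\,|\phi|^2,\qquad |x|=1. \label{nec}
\end{equation}
This will be our test for instability. The test for stability is the following.

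\begin{prop}\label{p:axis}
Suppose that $\phi(\cdot,iy)$ has no zero in $|x|\le1$ for $y>0$, and that the only zero of $\phi(\cdot,0)$ there is a simple one at $x=1$. Then $\Phi$ is $A$-stable.
\end{prop}
To see this, note that $n_0>n_j$ for $j\ge1$. Hence all $w_l\to0$ as $z\to\infty$, and $R/P_0\to1$ in the closed right half-plane. On the imaginary axis $R/P_0$ has no pole, and its only zero is the one of order $M-1$ at the origin. The sum of principal values
\[
\alpha(y)=\sum_l\arg(1-w_le^{-iy})
\]
is a continuous argument of $R/P_0$ for $y>0$, with $\alpha(\infty)=0$. Moreover $|\alpha(0^+)|\le\pi/2$, since at $z=0$ the roots other than $1$ are symmetric about the real axis.

By the argument principle, the number of poles minus the number of zeros of $R/P_0$ in $\Re z>0$ equals $(M-1)/2-\alpha(0^+)/\pi$. This is at least $p/2\ge n_0-1$. So $P_0$ has at most one zero in $\Re z<0$. Such a zero would be real, which \eqref{P0} excludes. The spectral radius $\max_l|w_l|$ is thus subharmonic in $\Re z<0$. It is at most $1$ on the boundary and vanishes at infinity, so it is less than $1$ inside. This proves the proposition.

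\begin{rem}
We shall use the saddle-point formula \cite{Olver} in its standard uniform version. Suppose that $\Re\chi_0$ has a single, non-degenerate maximum on a contour, attained at an interior saddle of $\chi_0$. For analytic $\chi$ close to $\chi_0$ and bounded analytic $h$ in a fixed neighbourhood of the contour, one has uniformly
\begin{equation}
\int e^{m\chi}h\,ds=\sqrt{\frac{-2\pi}{m\chi''(s_\chi)}}\;e^{m\chi(s_\chi)}\big(h(s_\chi)+O(1/m)\big), \label{saddle}
\end{equation}
where $s_\chi$ is the nearby saddle of $\chi$.
\end{rem}

\section{Reduction to rays}\label{s:red}

Consider an infinite sequence of distinct $A$-stable approximations, with $r$ free to vary. Then $M\to\infty$ and $N/M\to\frac12$. We shall show that a subsequence lies on one ray, and we pass to subsequences without further comment.

\subsection{The remainder and the leading polynomial}\label{ss:rem}

Put $\mathcal R=(M-1)!\,z^{1-M}R$ and $\kappa=M^{-1}\sum_j jm_j\ge\frac13$. Let $R_j$ be the remainder obtained on raising $m_j$ by one. The integral formula gives the linear system
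\begin{equation}
R_j'+jR_j=R,\qquad zR=\sum_jm_jR_j .
\end{equation}
The quotients $u_j=MR_j/(zR)$ equal $1$ at the origin and consequently satisfy
\begin{equation}
\frac{\mathcal R'}{\mathcal R}=-\frac1M\sum_jjm_ju_j,\qquad
\big(z^M(u_j-1)\big)'=-z^M\Big(\frac{\mathcal R'}{\mathcal R}+j\Big)u_j .
\end{equation}
As long as all $|u_j-1|\le1$ on the segment $[0,z]$, the first equation keeps $\mathcal R$ from vanishing and the second gives $|u_j-1|\le6r|z|/(M+1)$. By continuity,
\begin{equation}
\mathcal R(z)\ne0,\qquad \Big|\frac{\mathcal R'}{\mathcal R}+\kappa\Big|\le\frac{6\kappa r|z|}{M}\qquad\text{for } 6r|z|\le M. \label{Rlog}
\end{equation}

Turn to $P_0$. The sequence $h_l$ is non-decreasing because $m_1\ge1$. It is log-concave, being a convolution of geometric sequences. The sequence $l!\,h_l$ is log-convex, being the moment sequence of a sum of independent exponential variables. With $\rho=h_{n_0-1}/h_{n_0}\le1$ it follows that $\rho l/n_0\le h_{l-1}/h_l\le\rho$ for $1\le l\le n_0$. Hence, for fixed $l$ and locally uniformly in $z$,
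\begin{equation}
h_{n_0-l}/h_{n_0}=\rho^l+o(1),\qquad P_0(z)/P_0(0)=e^{-\rho z}+o(1). \label{Plim}
\end{equation}

\subsection{A bound on the rotation}

According to \eqref{Rlog} and \eqref{Plim}, $R/P_0$ rotates along the imaginary axis at a rate close to $\rho-\kappa$. But by \eqref{phi} it is a product of factors $1-w_le^{-iy}$ with $|w_l|\le1$. Where it does not vanish, it therefore has a continuous argument with
\begin{equation}
\Big|\arg\frac{R(iy)}{P_0(iy)}\Big|\le\frac\pi2\sum_l|w_l|. \label{rot}
\end{equation}
For bounded $r$ this already forces $\kappa-\rho\to0$. For unbounded $r$ we must show that most roots are small.

\begin{prop}\label{p:roots}
Let $q(x)=\prod_{l=1}^r(1-\zeta_lx)=\sum q_jx^j$ with $|\zeta_l|\le1$. Suppose that $|q_j|\le(J/j)^N$ for $j\ge2$, where $J\ge1$ and $N\ge r$. Then $\sum|\zeta_l|\le72J$.
\end{prop}
Indeed, put $L=24J$. We may assume that $\varrho=r/L>1$. The expression $\varrho^j(L/j)^r$ is log-convex in $j$. It equals $1$ at $j=r$ and $\varrho^{r/\varrho}\le2^r$ at $j=L$. For $|x|\le\varrho$, the terms of $q$ with $j>L$ thus sum to at most $r2^r24^{-N}<6^{-L}$ in modulus.

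Let $\tilde q=\prod(1-x/x_i)$ be the sum of the other terms; its degree is at most $L$. Chebyshev's bound for the growth of a polynomial outside an interval shows that $\prod|1-t/|x_i||\ge6^{-L}$ for some $t\in[\varrho/2,\varrho]$. Then $|\tilde q|\ge6^{-L}$ on $|x|=t$, and by Rouch\'e's theorem $q$ has at most $L$ zeros inside this circle. Hence $\sum|\zeta_l|\le L+2r/\varrho=3L$, as claimed.

\medskip
We apply this to $q=\phi(x,iy)/P_0(iy)$ for $y$ in a fixed interval $[0,y_0]$. Put $\Gamma=\prod_{j\ge1}j^{m_j/N}$. Then $\Gamma^N\ge r!$, and $\Gamma\le3\kappa$ by the inequality of the means. From \eqref{P0} and \eqref{Plim}, $|P_0(iy)|\ge\frac12\Gamma^{-N}$ for large $M$. For $j\ge2$, on the circle $|t+j|=\frac12$,
\[
|Q(t)|\ge(j/2)^{m_0}\,2^{-N}(j-1)!\,(r-j)!\ge(j/8)^N(r-1)! .
\]
Here we used that every $m_i\ge1$. By \eqref{Herm}, the hypothesis of Proposition \ref{p:roots} holds for large $M$ with $J=9\Gamma/((r-1)!)^{1/N}$. Comparing \eqref{rot} at $0^+$ and at $y_0$ with \eqref{Rlog} and \eqref{Plim}, we obtain
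\begin{equation}
\Big|1-\frac\rho\kappa\Big|\le\frac{3ry_0}{M}+\frac{c_0}{y_0\,((r-1)!)^{1/N}}+o(1), \label{key}
\end{equation}
provided that $6ry_0\le M$. The constant $c_0$ is absolute.

Suppose that $r/M$ stays away from $0$. Then $\kappa\ge r^2/(2M)\to\infty$ and $((r-1)!)^{1/N}\to\infty$. Since $r\le M/2$, the choice $y_0=\frac16$ in \eqref{key} gives $1\le\frac14$, which is absurd. So $r/M\to0$. We may now take $y_0$ arbitrarily large, and conclude that $\rho/\kappa\to1$.

\subsection{Concentration of the degrees}\label{ss:conc}

We may assume that $\rho$ and $\kappa$ tend to a common limit $\rho_*\le1$ and that $m_j/N\to\varpi_j$ for each $j\ge1$. Since $\sum jm_j/N\to2\rho_*$, the $\varpi_j$ form a probability distribution with mean at most $2\rho_*$. Newton's identity reads
\[
n_0h_{n_0}=\sum_{j\ge1}m_j\sum_{l=1}^{n_0}j^{-l}h_{n_0-l}.
\]
Divide by $n_0h_{n_0}$ and use \eqref{Plim}. The inequalities of Fatou and Jensen give
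\begin{equation}
1\ge\sum_j\varpi_j\frac{\rho_*}{j-\rho_*}\ge\frac{\rho_*}{\sum_j j\varpi_j-\rho_*}\ge1 .
\end{equation}
Equality holds throughout. The distribution is therefore concentrated at the single index $k=2\rho_*\in\{1,2\}$, and
\begin{equation}
m=m_k\to\infty,\qquad \sum_{j\ne k}jm_j=o(m). \label{conc}
\end{equation}

\subsection{Two contours}\label{ss:cont}

We adopt the notation \eqref{par} and substitute $t=\frac k2(s-1)$ and $\lambda=\frac k2z$ in \eqref{Herm}. A common non-zero factor in the $f_j$ affects neither \eqref{nec} nor the zeros of $\phi$. We drop this factor, so that $f_j$ is henceforth the residue at $s=-b_j$ of
\begin{equation}
e^{\lambda s}(1-s^2)^{-m}g(s),\qquad g=s^{-\mu}G,\qquad G(s)=(1-s)^{-a}\prod_{j>k}(1+s/b_j)^{-m_j}. \label{F}
\end{equation}
Note that $G'(0)=\gamma$ and $\arg G(-i\sigma)=-\Theta(\sigma)$.

Write $\lambda=iy$ and $y=m\eta$ with $\eta>0$. The integrand becomes $e^{m\psi}g$, where
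\[
\psi(s)=i\eta s-\log(1-s^2).
\]
For $\eta\le1$ put $\eta=2v/(1+v^2)$ with $0<v\le1$, and $u=1/v$. The saddles of $\psi$ are then $-iv$ and $-iu$. For $\eta\ge1$ put $u=1/\eta$. The saddles are then $\pm\sqrt{1-u^2}-iu$.

Let $\mathcal H$ be the line $\Im s=-u$, oriented to the right. Let $\mathcal L$ descend the imaginary axis from $+i\infty$ to $-iu$ and then follow $\mathcal H$. If $k=2$, it avoids the origin by a small half-circle on the right. Closing the contours upwards gives
\begin{equation}
f_0=\frac1{2\pi i}\int_{\mathcal L}e^{m\psi}g\,ds,\qquad R=\frac1{2\pi i}\int_{\mathcal H}e^{m\psi}g\,ds. \label{LH}
\end{equation}
Denote by $\Lambda_+$ and $\Lambda_-$ the maxima of $|e^\psi|$ on $\mathcal L$ and $\mathcal H$. They are read from
\[
\psi(-i\sigma)=\eta\sigma-\log(1+\sigma^2),\qquad |1-(\sigma-iu)^2|^2=(1+u^2)^2+2(u^2-1)\sigma^2+\sigma^4 .
\]
For $\eta<1$ the maxima are non-degenerate and attained only at $-iv$ and $-iu$ respectively. In that case $\Lambda_+>\Lambda_-$, and $\log\Lambda_-$ is the function \eqref{vstar}. For $\eta\ge1$ they are attained only at saddles, and $\Lambda_\pm=e\eta/2$. In all cases
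\begin{equation}
\Lambda_+>1,\qquad \Lambda_+\Lambda_-=(e\eta/2)^2 . \label{Lam}
\end{equation}

By \eqref{conc}, $|g|\le e^{o(m)}$ at any fixed distance from the poles. Integrating over circles of arbitrarily small fixed radius, we find for bounded $\eta$ that
\begin{equation}
\sum_{j\ne0,k}j\,|f_j|\le e^{o(m)}. \label{small}
\end{equation}

\subsection{Boundedness of the other degrees}\label{ss:bdd}

Suppose that $\nu\to\infty$. Let $\tau=\frac12(v^{-1}-v)$ run through $[\frac14,\frac13]$, where $\Psi'(\tau)\ge(\frac9{10}-\frac45)\nu$. Near the saddles $\log g=O(\nu)$, and $\nu=o(m)$. The rest of each contour contributes an exponentially smaller amount. We may thus apply \eqref{saddle} to \eqref{LH} with the phase $\psi+m^{-1}\log g$. The exponent at the displaced saddle is $m\psi+\log g+O(\nu^2/m)$, evaluated at $-iv$ or $-iu$. With \eqref{PsiTheta} this gives
\[
|f_0|=\Lambda_+^me^{o(m)},\qquad |R|=\Lambda_-^me^{o(m)},\qquad \arg(R/f_0)=-\Psi(\tau)+o(\nu)
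\]
for a continuous choice of the argument.

Eventually, then, $R/f_0$ is negative at some point of the interval. By \eqref{small}, $\partial_x\phi(1)=\sum jf_j=-kf_0(1+o(1))$. At that point the left side of \eqref{nec}, with $x=1$, is asymptotic to $k|f_0R|$. This exceeds $\frac r2|R|^2$, a contradiction. Hence $\nu$ is bounded, and so is $r$. We have proved:

\begin{prop}\label{p:sub}
Every infinite set of $A$-stable approximations with $r\ge2$ contains infinitely many members of a single ray.
\end{prop}
Proposition \ref{p:all} follows from this and the first half of Proposition \ref{p:along}.

\section{Stability along a ray}\label{s:along}

We now fix a ray, let $m\to\infty$ and keep the notation of Section \ref{ss:cont}. The letter $c$ stands for positive constants independent of $m$.

\subsection{An algebraic test}

Put $C=0$ if $k=1$ and $C=\sum_{j\ \mathrm{odd}}f_j$ if $k=2$. Reduction modulo $x^k-1$ gives
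\[
\phi=f_0+Cx+(R-f_0-C)x^k+(x^k-1)T(x).
\]
The coefficients of the polynomial $T$ are fixed real linear combinations of the $f_j$ with $j>k$. Setting $A=f_0-T(x)$ and $B=R-C-A$, we obtain
\begin{equation}
\phi=A+Cx+Bx^k=
\begin{cases}(1-x)A+Rx,&k=1,\\ (1-x)(A-Bx)+Rx,&k=2.\end{cases} \label{ABC}
\end{equation}
Introduce the quantities, all depending on $x$,
\begin{equation}
\Delta=A-B=2f_0-R+C-2T,\qquad X=\Re(\Delta\overline R),\qquad Z=-\Re(\Delta\overline C).
\end{equation}
Then $|A|^2-|B|^2=X+Z$.

\begin{prop}\label{p:test}
Let $|x|\le1$. Then $\phi(x)\ne0$ provided that, at this $x$,
\begin{equation}
X>0\qquad\text{and, if $k=2$,}\qquad X(X+2Z)>|CR|^2. \label{suff}
\end{equation}
Conversely, $A$-stability implies
\begin{equation}
X\ge-r|R|^2\ \text{ at }x=1\qquad\text{and, if $k=2$,}\qquad X+2Z\ge-r|R-2C|^2\ \text{ at }x=-1. \label{nec2}
\end{equation}
\end{prop}
For $k=1$ the first part holds because $|A|>|B|$. For $k=2$ we freeze $A$ and $B$ and use the Schur--Cohn criterion: $A+C\zeta+B\zeta^2$ has no zero in $|\zeta|\le1$ if $|A|^2-|B|^2>|\overline AC-B\overline C|$. Since $\overline AC-B\overline C=-Z+i\Im(\overline RC)$, this inequality follows from \eqref{suff}. For the second part, \eqref{ABC} gives $x\partial_x\phi=\frac k2(\phi-\Delta)$ when $x^k=1$. It remains to insert this in \eqref{nec}.

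\subsection{Intermediate frequencies}\label{ss:mid}

Let $\eta$ range over a compact subset of $(0,\infty)$. The saddles coalesce at $\eta=1$, and we deal with this by the interpolation device of \cite{CFU,Bleistein}. Let $\ell(s)=\ell_0+\ell_1s$ interpolate $g$ at the two saddles. The rational function $q=(g-\ell)/\psi'$ has finite poles only where $g$ does, and $q'$ is uniformly bounded on $\mathcal L$ and $\mathcal H$. On either contour,
\begin{equation}
\int e^{m\psi}g\,ds=\int e^{m\psi}\ell\,ds-\frac1m\int e^{m\psi}q'\,ds .
\end{equation}
The integrals of $(|e^\psi|/\Lambda_\pm)^m(1+|s|)$ over the respective contours decrease to zero. By Dini's theorem they do so uniformly in $\eta$. Let $f_0^\ell$ and $R^\ell$ denote the integrals \eqref{LH} with $\ell$ in place of $g$. It follows that
\begin{equation}
\Re\big[(2f_0-R)\overline R\big]=\Re\big[(2f_0^\ell-R^\ell)\overline{R^\ell}\big]+o\big((\Lambda_+\Lambda_-)^m/m\big).
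\end{equation}

The main term can be evaluated exactly, by the argument familiar from the Pad\'e table \cite{Ehle}. For a fixed linear function $\ell$, it is the difference of the squared moduli of the residues at $1$ and $-1$. It is thus a polynomial in $y$ of degree at most $2m-2$. It is also $O(y^{2m-2})$ at the origin, because $R^\ell$ is. It therefore equals its leading term,
\[
\mathcal E\,\frac{y^{2m-2}}{4^m\,(m-1)!^2},\qquad \mathcal E=|\ell(1)|^2-|\ell(-1)|^2=4\Re(\overline{\ell_0}\ell_1).
\]
Using Stirling's formula, \eqref{Lam} and \eqref{small}, we arrive at
\begin{equation}
X=\frac{(\Lambda_+\Lambda_-)^m}{2\pi m\eta^2}\big(\mathcal E(\eta)+o(1)\big), \label{Xmid}
\end{equation}
uniformly for $|x|\le1$.

The function $\mathcal E$ is continuous. For $\eta<1$, interpolation at $-iv$ and $-iu$ gives
\begin{equation}
\mathcal E=\frac{4\Im\big[g(-iv)\overline{g(-iu)}\big]}{u-v}=2\,|g(-iv)g(-iu)|\,\frac{\sin\Psi(\tau)}{\tau}. \label{E}
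\end{equation}
In particular $\mathcal E(1)>0$, since $\Psi'(0)>0$. For $\eta>1$ the saddles $s_\pm=\pm\sigma-iu$ lie on the unit circle, and $\mathcal E=(|g(s_+)|^2-|g(s_-)|^2)/\sigma$. This is positive because
\[
\Big|\frac{g(s_+)}{g(s_-)}\Big|^2=\Big(\frac{1+\sigma}{1-\sigma}\Big)^a\prod_{j>k}\Big(\frac{1-t_j\sigma}{1+t_j\sigma}\Big)^{m_j}>1 .
\]

\emph{Necessity of (i).} If (i) fails, then $\sin\Psi(\tau)<0$ for some $\tau$. At that point $\Lambda_+>\Lambda_-$ and $R=O(\Lambda_-^m)$, so \eqref{Xmid} contradicts \eqref{nec2} for large $m$. We assume (i) from now on, so that $\delta+\mu\le2$.

\medskip
The $f_j$ with $j>k$ are $O(e^{-cm})$, since $|1-s^2|\ge2$ near $-b_j$. For $k=2$ we have exactly
\begin{equation}
f_1=1\quad(\mu=1),\qquad f_1=\gamma+iy\quad(\mu=2), \label{f1}
\end{equation}
and $C=f_1+O(e^{-cm})$. On compact subsets of $0<\eta<1$, formula \eqref{saddle} shows that $-\Delta$ is asymptotic to $g(-iv)$ times a positive quantity of order $m^{-1/2}\Lambda_+^m$. Hence, for $k=2$,
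\begin{equation}
Z=|\Delta C|\big(\sin\Theta(v)+o(1)\big). \label{Zmid}
\end{equation}

\emph{Necessity of (ii).} If (ii) fails, choose $v<v_*$ with $\sin\Theta(v)<0$. There $R$ is exponentially small and $\Delta$ is exponentially large. So $X+2Z\le-c|\Delta C|$, which contradicts \eqref{nec2}.

\medskip
\emph{Sufficiency.} Suppose that (i) and (ii) are strict. Then $\mathcal E>0$, and $X\ge c(\Lambda_+\Lambda_-)^m/m$. This gives \eqref{suff} for $k=1$. For $k=2$ choose $v'\in(v_*,1)$ with $\Theta(v')<\pi$. If $v\le v'$, then $Z>0$ by \eqref{Zmid}. For all larger $\eta$ we have $\Lambda_->1$, so that $Z=O(m\Lambda_+^m)=o(X)$. In both cases $X(X+2Z)\ge X^2/2$, while $CR=O(m\Lambda_-^m)$. Thus \eqref{suff} holds for large $m$, uniformly on compact subsets of $\eta>0$.

\subsection{High frequencies}\label{ss:high}

Put $\xi=1/(i\eta)$ and $s=\pm1+\xi\omega$. The residues $f_0$ and $f_k$ become
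\[
\frac{e^{\pm\lambda}\xi}{2\pi i\,(\mp2\xi)^m}\oint_{|\omega|=1}e^{m\chi_\pm(\omega)}g(\pm1+\xi\omega)\,d\omega,
\qquad \chi_\pm=\omega-\log\omega-\log(1\pm\tfrac12\xi\omega).
\]
For small $\xi$, formula \eqref{saddle} applies uniformly with a saddle near $\omega=1$. The two prefactors have the same modulus, because $\chi_-(\bar\omega)=\overline{\chi_+(\omega)}$. Now $|g(1+\xi\omega)|\asymp\eta^a$ and $g(-1+\xi\omega)=O(1)$. Hence $f_k/f_0=O(\eta^{-a})$ and $|f_0|\ge\eta^m$ for large $\eta$ and $m$.

Circles of radius $1/\eta$ show that the other $f_j$ are $O(\eta^\nu(2e)^m)$. Since $a\ge1$, there is an $\eta_1$ such that $\sum_{j\ge1}|f_j|<|f_0|$ for all $\eta\ge\eta_1$ and all large $m$. In this range $\phi$ has no zero in $|x|\le1$.

\subsection{Low frequencies}\label{ss:low}

Choose a small $\varepsilon>0$, then a small $\eta_0\le\varepsilon^3$, and then take $m$ large. We consider $0\le\eta\le\eta_0$. The constants in $O(\varepsilon)$ depend only on the ray, and $\simeq$ denotes equality up to a factor $1+O(\varepsilon)$.

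\subsubsection{The phase of the remainder}

Put $\lambda=m\xi$ with $\xi$ small and complex, and $s=\omega/\xi$. Up to a positive constant,
\begin{equation}
R=\frac{(-1)^{m_0}\xi^{M-1}}{2\pi i}\oint_{|\omega|=2}\Big(\frac{e^{\omega}}{\omega^2-\xi^2}\Big)^m
\frac{d\omega}{\omega^\mu(\omega-\xi)^a\prod_{j>k}(\omega+b_j\xi)^{m_j}} . \label{Rlow}
\end{equation}
Apply \eqref{saddle} at $\omega=1+\sqrt{1+\xi^2}$. The prefactor, divided by $2\pi i$, is positive when $\xi^2$ is real. The error term is analytic in $\xi$ and real at $\xi=0$, so its imaginary part is $O(|\xi|/m)$. Since $M=2m_0-\delta$, we get for $\xi=i\eta\neq 0$
\begin{equation}
R=i^{-\delta-1}|R|\,e^{-i\theta}\ne0,\qquad \theta=\frac\eta2\big(\beta+O(\varepsilon)\big). \label{theta}
\end{equation}
With $W=-\Delta/2$ this means that
\begin{equation}
X=2|R|\,\Im\big(i^\delta e^{i\theta}W\big). \label{XW}
\end{equation}

\subsubsection{The function $W$}

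For complex $|\lambda|\le2\eta_0m$, both $R$ and the $f_j$ with $j>k$ are $O(e^{-cm})$, being integrals over circles on which $|1-s^2|\ge2$. By Schwarz's lemma, $R=O(\min(1,y)^3e^{-cm})$ for $\lambda=iy$.

Integrate for $f_0$ around the right half of the disc $|s|\le2$. Outside the segment $[-i\varepsilon,i\varepsilon]$ we have $|1-s^2|\ge1+\varepsilon^2$ on this contour. When $k=2$, passing to the right or the left of the origin gives $f_0$ or $f_0+f_1$, and the mean of the two is Hadamard's finite part. Thus $W=V+O(e^{-cm})$ for $|x|\le2$, where
\begin{equation}
V=\mathrm{f.p.}\int e^{-i\lambda\sigma}g(-i\sigma)\,d\Sigma,\qquad
d\Sigma=\frac{d\sigma}{2\pi(1+\sigma^2)^m}\quad\text{on }[-\varepsilon,\varepsilon]. \label{V}
\end{equation}
The error is analytic in $(x,\lambda)$ and real at $(1,0)$. Therefore
\begin{equation}
\Im(W-V)=O\big((|x-1|+y)e^{-cm}\big). \label{Imerr}
\end{equation}

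Let $K(y)=\int\cosh(y\sigma)\,d\Sigma\ge cm^{-1/2}$, and put
\[
K_1=\int_0^yK,\qquad K_2=\int_0^yK_1,\qquad Y=\frac{y}{2\sqrt m}.
\]
Integration by parts gives $K'\simeq yK/(2m)$. For $0\le y'\le y$ and $w=(y^2-y'^2)/(4m)$, it follows that $K(y')/K(y)=e^{-w}+O(\varepsilon e^{-w/2})$. Integrating over $y'$, we find
\begin{equation}
K_1\simeq2\sqrt m\,D(Y)K,\qquad K_2=2mK\Big[e^{-Y^2}-D'(Y)+O\Big(\frac{\varepsilon}{1+Y^2}\Big)\Big].
\end{equation}
Now $G(-i\sigma)=G_0-i\gamma\sigma G_1$, where $G_0$ and $G_1$ are real, even and equal to $1+O(\sigma^2)$. Separating real and imaginary parts in \eqref{V} yields
\begin{equation}
\begin{array}{lll}
\mu=0:\quad&\Re V\simeq K,&\Im V\simeq-\gamma\eta K/2,\\[3pt]
\mu=1:&\Re V\simeq\gamma K,&\Im V\simeq2\sqrt m\,DK,\\[3pt]
\mu=2:&\Re V=2mK\big[D'+O\big(\varepsilon/(1+Y^2)\big)\big],\quad&\Im V\simeq2\gamma\sqrt m\,DK.
\end{array}\label{Vtab}
\end{equation}
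In the last line we used
\[
\Re V=-\mathrm{f.p.}\int \frac{G_0}{\sigma^{2}}\,d\Sigma-\int\frac{\cosh y\sigma-1}{\sigma^{2}}\,G_0\,d\Sigma .
\]
The first term is $\simeq2mK(0)$ by an integration by parts, and the last integral is $\simeq K_2$.

\subsubsection{The zeros of $\phi$}

For $k=2$, equations \eqref{f1} and \eqref{Vtab} give $Z\simeq2\gamma K$ if $\mu=1$. They give $Z\simeq4m\gamma K$ if $\mu=2$, since $D'+2YD=1$. Moreover $\Delta=O(mK)$, so that $X=O(Ke^{-cm})$. Hence $|A|^2-|B|^2\ge cK$. As $|A|+|B|=O(m^2K)$, we get $|A|-|B|\ge cm^{-2}$ for $|x|\le1$. For $k=1$ we simply have $|A|\ge cK$.

By \eqref{ABC}, the only zero of $\phi$ in the closed disc at $y=0$ is thus a simple one at $x=1$. For $y>0$, any zero in the closed disc satisfies $x-1=O(m^2|R|)=O(y)$.

At such an $x$, and also at $x=1$, the estimate \eqref{Imerr} allows us to replace $V$ by $W$ in \eqref{Vtab}. Since $\eta/2=Y/\sqrt m$, formula \eqref{XW} gives the following values.
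\begin{equation}
\begin{array}{c|l}
(\mu,\delta)&\quad X/(2|R|K)\\ \hline
(0,0)&\frac\eta2\,[\beta-\gamma+O(\varepsilon)]\\[2pt]
(0,1)&1+O(\varepsilon)\\[2pt]
(0,2)&\frac\eta2\,[\gamma-\beta+O(\varepsilon)]\\[2pt]
(1,0)&2\sqrt m\,D\,[1+O(\varepsilon)]\\[2pt]
(1,1)&\gamma-2\beta YD+O(\varepsilon)\\[2pt]
(2,0)&2\sqrt m\,D\,[\gamma+\beta YD'/D+O(\varepsilon)]
\end{array}\label{Xtab}
\end{equation}

\emph{Necessity of (iii).} If (iii) fails, the relevant entry is at most $-c/\sqrt m$ for some fixed $Y>0$ and small $\varepsilon$. This contradicts \eqref{nec2}, because $R$ is exponentially small.

\medskip
\emph{Sufficiency.} Suppose that (iii) is strict whenever it applies. In the first row,
\[
\beta-\gamma=\sum_{j>1}m_j(b_j+b_j^{-1}-2)>0 .
\]
In the last row, $\gamma+\beta YD'/D$ lies between $\gamma-d_2\beta>0$ and
\[
\gamma+\beta=\sum_{j>2}m_j(b_j-b_j^{-1}),
\]
which is positive unless the ray is $[n+2,1,n]$. Apart from that ray, every row gives
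\begin{equation}
X\ge c\,m^{-2}\min(1,y)^3\,|R|\,K \label{Xlow}
\end{equation}
for small $\varepsilon$. Appendix \ref{a:deg} proves \eqref{Xlow} for $[n+2,1,n]$ and for $[n+5,n,2]$.

When $k=2$ we also have $X+2Z\ge cK$, $C=O(m)$ and $R=O(\min(1,y)^3e^{-cm})$. So \eqref{suff} holds at any supposed zero in the closed disc, which is a contradiction. Hence there is no such zero for $0<\eta\le\eta_0$.

\subsection{End of the proof}

We have seen that the failure of (i), (ii) or (iii) excludes $A$-stability for large $m$. Consider now a strictly admissible ray, or the ray $[n+5,n,2]$, for which (i) is strict by Appendix \ref{a:num}. Choose $\eta_0$ as in Section \ref{ss:low} and $\eta_1$ as in Section \ref{ss:high}, and apply Section \ref{ss:mid} on $[\eta_0,\eta_1]$. The hypotheses of Proposition \ref{p:axis} then hold for all large $m$. This proves Proposition \ref{p:along}, and with it Proposition \ref{p:all}.

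\section{Conclusion}\label{s:concl}

At high order, an $A$-stable generalized Pad\'e approximation has two large degrees, and all its other degrees are bounded. The bounded degrees add a phase $\Psi$ to the error of a classical Pad\'e approximation, and stability requires this phase not to exceed $\pi$. This accounts for the thresholds $11$, $7$ and $2$ in \eqref{list} and for the barrier at seven steps.

Two matters are left undecided. The proof does not bound the size of the finite exceptional set, so we do not know whether any $A$-stable approximation with $r\ge8$ and all $n_j\ge0$ exists. Also, we have not checked whether one of the finitely many admissible rays with $3\le r\le7$ fails to be strictly admissible. Such a ray would need a further term in the expansions, as in Appendix \ref{a:deg}.

\appendix

\section{Two degenerate rays}\label{a:deg}

We prove \eqref{Xlow} in the two cases where \eqref{Xtab} is inconclusive. Expanding \eqref{F} at infinity shows that $R$ is proportional to $\lambda^{M-1}(1-\beta\lambda/M+\cdots)$. Hence
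\begin{equation}
\frac{d\theta}{dy}(0)=\frac\beta M. \label{dtheta}
\end{equation}
If $f$ is analytic, real on the real axis and positive at $0$, then $\arg f(iy)=\frac1{2i}\log[f(iy)/f(-iy)]$ extends to an odd analytic function of $y$. Arguments are understood in this sense below.

\subsection{The ray $[n+5,n,2]$}

Here $k=1$, $\delta=2$, $\beta=\gamma=4$, $M=2m+8$ and $g=(1-s)^{-5}(1+s/3)^{-3}$. Put $\Omega_m(\eta)=\theta+\arg V$. By \eqref{XW} and \eqref{Imerr},
\[
X=-2|R|\big(|V|\sin\Omega_m+O(ye^{-cm})\big).
\]
Apply \eqref{saddle} to \eqref{Rlow} and \eqref{V}. Uniformly in a complex neighbourhood of $\eta=0$, the odd functions $\Omega_m$ converge to
\begin{equation}
3\arctan3v+3\arctan\frac v3-10\arctan v=-\frac{80}{27}\eta^3+O(\eta^5).
\end{equation}
Their third derivatives converge too. So $\Omega_m(\eta)\le\Omega_m'(0)\eta$ on $[0,\eta_0]$ if $\eta_0$ is small and $m$ is large.

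Let $\langle\cdot\rangle$ be the normalized mean with respect to $g(s)\,d\Sigma$, where $s=-i\sigma$. By \eqref{dtheta},
\[
\Omega_m'(0)=m\Big(\frac2{m+4}+\langle s\rangle\Big).
\]
Integrating the derivative of $(1-s^2)^{1-m}g(s)$ gives
\[
\Big\langle(2m+3)s+5-\frac{1-s^2}{1+s/3}\Big\rangle=O(e^{-cm}).
\]
Now $\langle s^2\rangle=-\frac1{2m}+O(m^{-2})$, and by parity the terms of order three and higher contribute $O(m^{-2})$. Thus
\[
\Big(2m+\frac{10}3\Big)\langle s\rangle=-4+\frac4{9m}+O(m^{-2}),\qquad
\langle s\rangle=-\frac2m+\frac{32}{9m^2}+O(m^{-3}).
\]
It follows that $\Omega_m'(0)=-\frac{40}{9m}+O(m^{-2})$. Hence $\Omega_m\le-cy/m^2$, which gives \eqref{Xlow}.

\subsection{The ray $[n+2,1,n]$}

Here $k=\mu=\gamma=2$, $\delta=0$, $\beta=-2$ and $M=2m_0$. Also $T=0$, so $W$ does not depend on $x$. The bracket in the last row of \eqref{Xtab} is $2(1-YD'/D)+O(\varepsilon)$. It gives \eqref{Xlow} for $Y\ge Y_0$, for any fixed $Y_0>0$, once $\varepsilon$ is small.

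Near $Y=0$ put $\Xi_m(Y)=\sqrt m\,(\theta+\arg W)$, a function that does not depend on $\varepsilon$. By \eqref{V}, for small complex $Y$ the even part of $W$ is $2mK(0)(1+O(\varepsilon+|Y|^2))$ and its odd part is $O(\sqrt m\,K(0))$. The $\Xi_m$ are therefore odd, analytic and uniformly bounded in a fixed disc. By \eqref{theta}, \eqref{Vtab} and Vitali's theorem, they converge there to
\begin{equation}
2\Big(\frac{D}{D'}-Y\Big)=\frac83Y^3+O(Y^5).
\end{equation}

We claim that $\Xi_m'(0)=0$ exactly. The integrand \eqref{F} equals $e^{\lambda s}(1+s)^2s^{-2}(1-s^2)^{-m_0}$. At $\lambda=0$, both $W$ and $dW/d\lambda$ are finite-part integrals over the whole imaginary axis. Put $I_l=\frac1{2\pi}\int_{\mathbb R}(1+\sigma^2)^{-l}d\sigma$, so that $2lI_{l+1}=(2l-1)I_l$. Then
\[
W(0)=I_{m_0}+2m_0I_{m_0+1}=2m_0I_{m_0},\qquad \frac{dW}{d\lambda}(0)=2I_{m_0}.
\]
So $\arg W$ has slope $1/m_0$ in $y$ at the origin, which cancels \eqref{dtheta}.

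Consequently $\Xi_m(Y)\ge Y^3$ on a fixed interval $[0,Y_0]$ for large $m$. On it $|W|\ge mK$ and $X=2|RW|\sin(\Xi_m/\sqrt m)$, and \eqref{Xlow} follows.

\section{The evaluation of the admissibility conditions}\label{a:num}

Put $H_t(\tau)=\arctan\tau-\arctan t\tau$, so that
\[
\Psi=(\delta+\mu)\arctan\tau+\sum_{j>k}m_jH_{t_j}.
\]
From $\tan H_t=(1-t)\tau/(1+t\tau^2)$ we get
\begin{equation}
\max_\tau H_t=\arcsin\frac{1-t}{1+t},\qquad 0<H_t(\tau)\le\frac{1-t}{t\tau}. \label{H}
\end{equation}

\subsection{Two steps}

Let $r=2$ and $k=1$, so that $t_2=3/5$. Note that $\Psi$ increases with $m_2$.
\begin{itemize}
\item For $\delta=0$, $\max\Psi=m_2\arcsin\frac14$. This is $3.03\ldots$ for $m_2=12$ and $3.28\ldots$ for $m_2=13$.
\item For $\delta=1$ and $m_2\ge2$, the maximum is at $\tau^2=5(2m_2+5)/(6m_2-9)$. It is $2.99\ldots$ for $m_2=8$ and $3.23\ldots$ for $m_2=9$.
\item For $\delta=2$,
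\[
\Psi-\pi=m_2\arctan\frac5{3\tau}-(m_2+2)\arctan\frac1\tau .
\]
This is negative for all $\tau$ if $m_2\le3$, by concavity, and positive for large $\tau$ if $m_2\ge4$. Condition (iii) reads $m_2\le3$, with equality on the ray $[n+5,n,2]$.
\end{itemize}
For $r=k=2$, condition (i) means $\delta+m_1\le2$, and all three conditions are then strict. This gives the list \eqref{list} and Proposition \ref{p:quad}.

\subsection{Seven steps}

For $k=1$ and $r\ge7$, the values $t_2,\dots,t_7$ are $\frac35,\frac5{13},\frac7{25},\frac9{41},\frac{11}{61},\frac{13}{85}$. They give $\Psi(2)>3.54$. For $k=2$ and $r\ge8$, the values $t_3,\dots,t_8$ are $\frac45,\frac35,\frac8{17},\frac5{13},\frac{12}{37},\frac7{25}$. Together with $\mu\ge1$ they give $\Psi(2)>3.36$. No ray with $r\ge8$ is therefore admissible.

Take now $2\le r\le7$, $k=2$, $\delta=0$ and $m_1=m_3=\dots=m_r=1$. By \eqref{H},
\[
\Psi(\tau)<\arctan4+1.73<\pi\quad(\tau\le4),\qquad \Psi(\tau)<\frac\pi2+\frac{5.73}{4}<\pi\quad(\tau\ge4).
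\]
Since $a=r-1\le6$ and $v_*<1/\sqrt3$, we have $\Theta(v_*)<\pi$. Condition (iii) does not apply. This ray is strictly admissible, and Proposition \ref{p:seven} follows.

\section{Skipped steps}\label{a:gaps}

Allow now $m_j=0$ for some $0<j<r$, and call $j$ \emph{active} if $m_j>0$. If the active indices have a common divisor $d$, then $\Phi$ is an approximation with $r/d$ steps in the variables $(w^d,dz)$. We may therefore assume that their greatest common divisor is $1$. Rays are defined as before, with $m_1,m_r\ge1$.

\begin{prop}
With skipped steps allowed, Proposition \ref{p:along} remains true, and Proposition \ref{p:all} remains true for each fixed $r\geq 2$.
\end{prop}
Once $r$ is fixed, the arguments from Section \ref{ss:cont} onwards use only $m_1,m_r\ge1$. It is thus enough to take a sequence of $A$-stable approximations with a fixed active set and $M\to\infty$, and to prove that $m_1\ge1$ and that \eqref{conc} holds with $k\le2$.

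We return to the normalization \eqref{Herm}. Let $j_0$ be the least positive active index. Section \ref{ss:rem} holds with the bound $\rho\le j_0$. By \eqref{phi}, for any $|\zeta|=1$ the argument of $\phi(\zeta,iy)/P_0(iy)$ varies by at most $r\pi$ on an interval free of zeros. Taking $\zeta=1$ gives $\kappa-\rho\to0$. Section \ref{ss:conc} then yields \eqref{conc} with $k=2\rho_*\le2j_0$. It remains to prove that $j_0=1$.

For an active $j>k/2$ with $j\ne k$, we claim that
\begin{equation}
P_j(z)/P_j(0)\to1\ \text{ locally uniformly},\qquad |P_j(0)|^{1/m}\to|j(j-k)|^{-1}. \label{Pj}
\end{equation}
Indeed, $P_j(z)$ is $\prod_{i\ne j}(i-j)^{-m_i}$ times the residue at $0$ of $e^{zs+m\chi(s)}s^{-m_j}$. Here $\chi(0)=0$, the functions $\chi$ converge near $0$, and $\chi'(0)\to\frac1j+\frac1{j-k}\ne0$. The substitution $\omega=m\chi(s)/m_j$ turns the residue into
\[
\Big(\frac{m\chi'(0)}{m_j}\Big)^{m_j-1}\frac1{2\pi i}\oint_{|\omega|=1}e^{m_j(\omega+o(1))}\omega^{-m_j}\,(1+o(1))\,d\omega,
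\]
in which only the last factor depends on $z$. The claim follows directly if $m_j$ is constant, and from \eqref{saddle} if $m_j\to\infty$.

Integration along a vertical line just to the right of $-k/2$ gives $|P_0(0)|\le(k^2/4)^{-m}e^{o(m)}$. Stability at $z=0$ gives $|P_j(0)|\le\binom rj|P_0(0)|$. By \eqref{Pj}, no active $j$ lies strictly between $k/2$ and $k$. So $j_0$ equals $k/2$ or $k$.

Suppose that $j_0>1$. Let $j$ be the least active index not divisible by $j_0$; then $j>k$. With $\zeta=e^{2\pi i/j_0}$ we have
\[
\phi(\zeta,z)=R+\sum_l(\zeta^l-1)f_l .
\]
For bounded $z$ the term $l=j$ dominates, by \eqref{Pj} and the factorial decay of $R$. Hence $\phi(\zeta,iy)/P_0(iy)$ is asymptotically proportional to $e^{-i(j-k/2)y}$ on every bounded interval. This contradicts the bound $r\pi$, and so $j_0=1$.

\begin{rem}
The barrier at seven steps depends on no step being skipped. For every $r$ the ray $[n+1,n,-1,\dots,-1,0]$ has $\Psi<\pi/2$, and its members are therefore $A$-stable for large $n$.
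\end{rem}

\end{document}
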